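# Differential Equations for Massive Loops

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive first-order differential equations for de Sitter correlators with massive loops, after all loop momenta have been integrated. The result covers every tree graph whose edges are replaced by series–parallel networks of scalar propagators. This includes bananas, bubble chains and nested self-energies, with independent masses, at any loop order and in general dimension. Each network enters through one constant matrix, which we construct explicitly. The equations follow from four rules on rooted graph tubings and define a flat dlog connection. Its letters are linear in the energies and do not proliferate with the loop order. Without loops, we recover the known massive kinematic flow. For a banana with $n$ lines, the system closes on at most $6\cdot 2^n-2n-5$ functions.

## 1 Introduction

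Particles that couple to the inflaton only in pairs first affect cosmological correlators through loops. Such diagrams involve integrals over both the times of the vertices and the momenta in the loops. The time integrals are now well understood. For conformally coupled fields, they obey differential equations generated by simple rules on graph tubings, known as *kinematic flow* [1, 2]. Baumann, Joyce, Lee and Salehi Vaziri [3] extended these rules to generic masses, using a first-order form of the mode equation [4]. Their algorithm applies to trees and to loop *integrands*, so the loop momenta remain to be integrated.

Less is known after this last integration. Westerdijk and Yang [5] found a kinematic flow for integrated banana loops of conformally coupled and massless fields. It involves a rooted ordering of the vertices and letters that are absent at tree level, and both features will return below. Related equations for such fields appear in [6, 7]. For generic mass, the closest result is that of Chen, Feng, Qin and Tao [8]. They reduced a one-loop bubble family by computer, at equal masses and equal vertex energies, and found a dlog system of size 19. Massive loops have also been studied through spectral decompositions [9], Mellin–Barnes and position-space integrals [10], and recurrences in the masses [11]. To our knowledge, no explicit first-order kinematic system is known for generic masses beyond one loop.

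In this paper, we construct such a system at all loop orders for an infinite class of graphs. Take any tree and replace each edge by a network of massive lines joined in series and in parallel. We will show that the fully integrated diagram belongs to a finite vector of functions obeying
$$
{\rm d}I=\Omega\, I\,,\qquad \Omega=\sum_{\rm letters}\Omega_E\;{\rm d}\log E\,, \tag{1.1}
$$
where the constant matrices $\Omega_E$ are explicit polynomials in the dimension and in the mass and vertex parameters. The list of possible letters depends only on the underlying tree. For two vertices it is
$$
X_1\pm Y\,,\qquad X_2\pm Y\,,\qquad X_1\pm X_2\,,\qquad Y\,, \tag{1.2}
$$
no matter how many loops or masses lie between them.

The idea is to avoid loop momenta altogether. In position space, a network obeys an ordinary differential equation with only three singular points. After integrating out all but one spatial direction, these singularities factorize into hyperplanes, and the rest is integration by parts.

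Several of our tools are known. Position-space equations for bananas appear in [12]. We use the Abel transform on hyperbolic space [13], and Okubo systems with their behavior under fractional integration [14]. Laplace transforms of logarithmic systems are studied in [15]. What we add is a closed set of composition rules for massive networks and the flow that results from them.

**Outline** Section 2 defines the integrals. Section 3 assigns a matrix to each network, and Section 4 turns it into equations for a single edge. Section 5 states and derives the flow rules, and Section 6 applies them to bananas. We conclude in Section 7. Appendix A contains the analytic estimates, and Appendix B proves flatness.

## 2 Dressed Trees

### 2.1 Massive Fields in de Sitter

We work in $d$ spatial dimensions and set the Hubble scale to one. The rotation $\eta=iz$ turns wavefunction coefficients into Witten diagrams for the metric $({\rm d}z^2+{\rm d}\mathbf x^2)/z^2$. For real $\nu=\sqrt{d^2/4-m^2}$, the bulk-to-bulk propagator with momentum $Y$ becomes $(zw)^{d/2}I_\nu(Yz_<)K_\nu(Yz_>)$, up to a constant. In position space, it is a function $G_\nu(\sigma)$ of
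$$
\sigma=\frac{(z-w)^2+|\mathbf x|^2}{4zw}\,. \tag{2.1}
$$
In-in correlators, of light or heavy fields, are finite linear combinations of the same diagrams with $\nu\to\pm\nu$ on each internal line [16]. We will use the parameters
$$
\xi\equiv\nu-\tfrac12\,,\qquad \kappa\equiv\tfrac12(1-d)\,. \tag{2.2}
$$

A *network* is a two-point graph built from single lines by two operations. Joining two networks in *parallel* multiplies their kernels, $F_1F_2$. Joining them in *series*, at a vertex without external legs, gives the convolution $F_1*F_2$ over hyperbolic space. A *dressed tree* is a tree $T$ with a network on each edge and external legs at its vertices. Each edge $e$ then carries a fixed momentum of magnitude $Y_e$.

### 2.2 Changing the Dimension

Define the fractional integral
$$
W_\mu F(\sigma)\equiv\frac1{\Gamma(\mu)}\int_0^\infty{\rm d}r\,r^{\mu-1}F(\sigma+r)\,, \tag{2.3}
$$
extended to $\mu\le0$ by $W_\mu F=-W_{\mu+1}F'$. In polar coordinates, the integral of $F(\sigma)$ over $p$ spatial directions is $(4\pi zw)^{p/2}W_{p/2}F$. Two cases will be needed.

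- For $p=d-1$, we obtain the kernel in momentum space:
$$
\int{\rm d}^dx\,e^{i\mathbf Y\cdot\mathbf x}F=(4\pi zw)^{-\kappa}\,\mathcal K\,,\qquad \mathcal K\equiv\int_{-\infty}^\infty{\rm d}x\,e^{iYx}\,W_{-\kappa}F(\sigma)\,. \tag{2.4}
$$
In the last integral, $\sigma$ is given by (2.1) with a single coordinate $x$.

- For $p=d$, we obtain the Abel transform $\hat F\equiv(4\pi)^{d/2}W_{d/2}F$. We view it as a function of $t=\log(z/w)$, with $\sigma=\sinh^2(t/2)$. Then
$$
\hat G_\nu=\frac{e^{-\nu|t|}}{2\nu}\,,\qquad \widehat{F_1*F_2}(t)=\int_{-\infty}^\infty{\rm d}t'\,\hat F_1(t')\hat F_2(t-t')\,. \tag{2.5}
$$
The first formula is the limit $Y\to0$ of the propagator. The second follows by integrating $F_1*F_2$ over $\mathbf x$, since the powers of the intermediate time combine into ${\rm d}z'/z'$.

These formulas define every network for non-integer $d$, and implement dimensional regularization in position space.

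### 2.3 Wavefunction Coefficients

Up to normalization, a dressed tree contributes
$$
\psi=\int_0^\infty\prod_v\frac{{\rm d}z_v}{z_v^{1+\alpha_v}}\,e^{-X_vz_v}\ \prod_i b_i(k_iz_{v(i)})\ \prod_e\mathcal K_e\,. \tag{2.6}
$$
Here $X_v$ is the total energy of the conformally coupled legs at $v$. A massive leg $i$ has energy $k_i$ and mode function $b_i(y)=\sqrt{2y/\pi}\,K_{\nu_i}(y)$. In de Sitter space, $\alpha_v=d-p_v(d-1)/2$, where $p_v$ counts the legs and the edges of $T$ at $v$. We leave $\alpha_v$ free, and treat $X_v,Y_e,k_i>0$ as independent variables.

All derivations take place in the domain
$$
0<d<1\,,\qquad \xi>1\ \text{ on each internal line}\,,\qquad \alpha_v\ \text{ sufficiently negative}\,, \tag{2.7}
$$
where the integrals converge absolutely. Regulated diagrams at other values, such as $d=3-2\epsilon$ and imaginary $\nu$, are defined by analytic continuation. We adopt this standard prescription without reproving that the continuation exists. Our equations have polynomial coefficients in the parameters, so they hold for the continued functions by the identity theorem.

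## 3 Loops Without Loop Momenta

Let $V=V_0\oplus V_1$ be a finite-dimensional vector space with projectors $P_0$ and $P_1$. A *presentation* of a kernel $F$ consists of a constant matrix $M$, a constant covector $\lambda$ and a $V$-valued function $f$, such that
$$
(\sigma+P_1)\,f'=Mf\,,\qquad F=\lambda\cdot f\,. \tag{3.1}
$$
This is an Okubo system, with regular singular points at $\sigma=0,-1,\infty$.

We say that $f$ has *type* $\beta$ if $f=c_1+c_2\sigma^\beta+O(\sigma^{\beta+\delta})$ as $\sigma\to0$, for some $\delta>0$. For $\beta=0$, we read $\sigma^\beta$ as $\log\sigma$. The presentation is *regular* if $f$ has type $\kappa$ and $f=O(\sigma^{-\rho})$ at infinity for some $\rho>1-\kappa$.

Presentations behave simply under a change of dimension. The operator $W_\mu$ commutes with $\partial_\sigma$ and satisfies $W_\mu(\sigma f')=\sigma(W_\mu f)'-\mu W_\mu f$. Hence
$$
f\to W_\mu f\qquad\text{sends}\qquad M\to M+\mu\,. \tag{3.2}
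$$
Appendix A shows that it also sends $\beta\to\beta+\mu$ and $\rho\to\rho-\mu$, with an arbitrarily small loss in $\rho$. Regularity therefore means that $\hat f$ has type $\frac12$ and decay rate $\rho>\frac12$. The matrix of $\hat f$ is $\hat M\equiv M+d/2$.

**Result 1.** *In the domain (2.7), every network has a regular presentation whose matrix is polynomial in $\kappa$ and the $\xi$'s. It is built by three rules.*

1. **Line.** For $G_\nu$, take $\lambda=(1,1)$ and
$$
f=\frac12\begin{pmatrix}G_\nu+G_{\nu-1}\\ G_\nu-G_{\nu-1}\end{pmatrix},\qquad M=\begin{pmatrix}\kappa&\xi\\ \xi&\kappa\end{pmatrix}. \tag{3.3}
$$

2. **Parallel.** Given $n$ presentations, let $A_a=\sum_{l=1}^n(P_aM)^{(l)}$ act on their tensor product. The new space $V_a$ is the sum of the tensor blocks in which at least one factor has index $a$. Take
$$
M=\begin{pmatrix}A_0&A_0\\ A_1&A_1\end{pmatrix},\qquad \lambda\cdot f=\Big(\bigotimes_l\lambda^{(l)}\Big)\cdot(f_0+f_1)\,. \tag{3.4}
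$$

3. **Series.** Given two presentations, the new $V_0$ and $V_1$ are both copies of their tensor product. Define
$$
\hat M_+=\hat M^{(1)}\otimes1+1\otimes\hat M^{(2)}\,,\qquad \hat M_\times=\hat M^{(1)}\otimes\hat M^{(2)}\,,\qquad Q=P_0\otimes P_0+P_1\otimes P_1\,.
$$
With $\Lambda_0=Q\hat M_++\frac12$ and $\Lambda_1=(1-Q)\hat M_+-\frac12$, take
$$
\hat M=\begin{pmatrix}\Lambda_0&1\\ \Lambda_1\Lambda_0-\hat M_\times&\Lambda_1\end{pmatrix},\qquad \lambda=(\lambda^{(1)}\otimes\lambda^{(2)},\,0)\,. \tag{3.5}
$$

**Derivation:** In the variable $t$, the Abel transform of (3.1) reads
$$
\partial_t\hat f_a=\theta_a(t)\,(\hat M\hat f)_a\,,\qquad \theta_0=\coth\tfrac t2\,,\quad\theta_1=\tanh\tfrac t2\,. \tag{3.6}
$$

- *Line:* For $t>0$, equation (2.5) gives $\hat f_{0,1}=e^{-\nu t}/4\nu\pm e^{-(\nu-1)t}/4(\nu-1)$. The matrix $\hat M$ has $\frac12$ on the diagonal, so $(\hat M\hat f)_{0,1}=e^{-\nu t}(1\mp e^t)/4$. This verifies (3.6). The type is $\frac12$ and the decay rate is $\nu-1>\frac12$.

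- *Parallel:* The product $\mathbf F=\bigotimes_l f^{(l)}$ satisfies $\mathbf F'=\sum_aA_a\mathbf F/(\sigma+a)$. Define
$$
f_a(\sigma)=-\int_\sigma^\infty{\rm d}\sigma'\,\frac{A_a\mathbf F(\sigma')}{\sigma'+a}\ \in V_a\,.
$$
Then $f_0+f_1=\mathbf F$ and $(\sigma+a)f_a'=A_a(f_0+f_1)$, which is (3.4). The product $\mathbf F$ has type $\kappa$, and $f_1$ has a bounded derivative at $\sigma=0$. Both $f_1$ and $f_0=\mathbf F-f_1$ therefore have type $\kappa$. They decay at the same rate as $\mathbf F$.

- *Series:* Let $\chi(t)=\int{\rm d}t'\,\hat f^{(1)}(t')\otimes\hat f^{(2)}(t-t')$. Both factors are even and continuous, with bounded and decaying derivatives. Hence $\partial_t^2\chi$ is the convolution of those derivatives, and is continuous. We insert (3.6) and use the addition theorem
$$
\theta_a(t')\,\theta_b(t-t')=\theta_{a+b}(t)\big[\theta_a(t')+\theta_b(t-t')\big]-1\,,
$$
with indices modulo two. Each term in the bracket turns back into a first derivative, so that
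$$
\partial_t^2\chi=\big[\theta_0Q+\theta_1(1-Q)\big]\hat M_+\,\partial_t\chi-\hat M_\times\chi\,.
$$
In terms of $\sigma$, this is
$$
\sigma(1+\sigma)\chi''+(\sigma+\tfrac12)\chi'=(\sigma+Q)\hat M_+\chi'-\hat M_\times\chi\,. \tag{3.7}
$$
Setting $\tilde\chi\equiv\sigma\chi'-\Lambda_0\chi$, we find $(1+\sigma)\tilde\chi'=\Lambda_1\sigma\chi'-\hat M_\times\chi$. Thus $\hat f=(\chi,\tilde\chi)$ solves the system with matrix (3.5).

 Since $\chi$ is even and twice continuously differentiable in $t$, we have $\chi=\chi(0)+O(\sigma)$. Convolution also preserves the condition $\rho>\frac12$. The Frobenius expansions of (3.7) give the same properties for $\tilde\chi$. ∎

Applying (3.3) at order $1-\nu$ and reversing the sign of $f_1$ presents $G_{-\nu}$ with the *same* $M$ and $\lambda$. All terms in an in-in correlator therefore obey the same equations.

## 4 One Edge at a Time

The kernel (2.4) involves $g\equiv W_{-\kappa}f$, which has type zero and decays faster than $1/\sigma$. Its matrix is
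$$
N\equiv M-\kappa\,,
$$
with blocks $N_{ab}:V_b\to V_a$. We write $\bar a=1-a$. The vector $\varphi\equiv-Ng=-(\sigma+P_1)g'$ satisfies
$$
{\rm d}\varphi_b=\sum_aN_{ba}\,\varphi_a\,{\rm d}\log(\sigma+a)\,. \tag{4.1}
$$
At small $\sigma$, we have $\varphi_1=O(\log\sigma)$ and $\varphi_0=c+O(\sigma^\delta)$ for a constant vector $c$. Equation (4.1) then gives $N_{00}\varphi_0=O(\sigma^\delta)$, and in particular $N_{00}c=0$.

For a pair of signs $s=(s_1,s_2)$, define
$$
\ell_s=s_1z+s_2w\,,\qquad L_s=\ell_s+ix\,,\qquad s'=(-s_1,s_2)\,,\qquad s''=(s_1,-s_2)\,.
$$
The *parity* $a=a(s)$ is $0$ if the two signs differ and $1$ if they agree. The singular loci now factorize:
$$
\sigma+a=\frac{\ell_s^2+x^2}{4zw}=-\frac{L_sL_{-s}}{4zw}\,. \tag{4.2}
$$
This suggests six $V_a$-valued kernels, $H_s=\int{\rm d}x\,e^{iYx}h_s$ and $J_a=\int{\rm d}x\,e^{iYx}j_a$, where
$$
h_s=\frac{\varphi_a}{L_s}\,,\qquad j_a=2\pi c\,\delta_{a0}\,\delta(x)\,\delta(z-w)+\frac{2N_{aa}\varphi_a}{\ell_s^2+x^2}\,. \tag{4.3}
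$$

**Result 2.** *The edge kernel is $\mathcal K=Y^{-1}\sum_s\lambda\cdot H_s$. As distributions on $z,w>0$,*
$$
\begin{aligned}
(s_1\partial_z+Y)H_s&=J_a-\frac{s_1}{z}\big(N_{aa}H_s+N_{a\bar a}H_{s'}\big)\,, &&\text{(4.4a)}\\
(\partial_Y+\ell_s)H_s&=-\frac1Y\sum_{\tilde s}N_{a\,a(\tilde s)}H_{\tilde s}\,, &&\text{(4.4b)}\\
\ell_sJ_a&=N_{aa}(H_s-H_{-s})\,, &&\text{(4.4c)}\\
\partial_YJ_a&=-N_{aa}(H_s+H_{-s})\,, &&\text{(4.4d)}\\
(s_1\partial_z-s_2\partial_w)J_a&=-\Big(\frac{s_1}z-\frac{s_2}w\Big)N_{aa}J_a+\frac{s_1s_2}{zw}N_{aa}N_{a\bar a}(H_{s''}-H_{s'})\,. &&\text{(4.4e)}
\end{aligned}
$$
*Equation (4.4a) also holds with $(z,s_1,s')$ replaced by $(w,s_2,s'')$.*

**Derivation:**

- *Spatial derivative:* Equations (4.1) and (4.2) give $\partial_xg_a=-i(h_s+h_{-s})$ and $\partial_x\varphi_a=i\sum_{\tilde s}N_{a\,a(\tilde s)}h_{\tilde s}$. Integrating by parts in $x$, the first identity gives $\mathcal K$. The second, together with $ix\,h_s=\varphi_a-\ell_sh_s$, gives (4.4b).

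- *Partial fractions:* We have $\ell_sj_a=N_{aa}(h_s-h_{-s})$ and $ix\,j_a=-N_{aa}(h_s+h_{-s})$. These are (4.4c) and (4.4d).

- *Moving one end:* The operator $\mathcal D=s_1\partial_z+i\partial_x$ annihilates $L_s$ and $L_{s''}$, and sends $L_{-s}$ and $L_{s'}$ to $-2$. Therefore
$$
\mathcal D\log(\sigma+a)=-\frac2{L_{-s}}-\frac{s_1}z\,,\qquad \mathcal D\log(\sigma+\bar a)=-\frac{s_1}{z}\frac{L_s}{L_{s'}}\,.
$$
Since $\mathcal D$ is a Cauchy–Riemann operator, $\mathcal D(1/L_s)=2\pi\delta(x)\delta(\ell_s)$. This contributes only for $a=0$, where $\varphi_0$ is Hölder continuous with limit $c$. Using (4.1), we obtain
$$
\mathcal Dh_s=j_a-\frac{s_1}z\big(N_{aa}h_s+N_{a\bar a}h_{s'}\big)\,,
$$
whose Fourier transform is (4.4a).

- *Moving both ends:* The operator $s_1\partial_z-s_2\partial_w$ annihilates $x$ and $\ell_s$. It multiplies $\sigma+a$ by $-q$, where $q=s_1/z-s_2/w=s_1s_2\ell_{s'}/zw$. By (4.1), it sends $j_a$ to
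$$
-q\,N_{aa}\,j_a-q\,N_{aa}N_{a\bar a}\,\frac{2\varphi_{\bar a}}{\ell_{s'}^2+x^2}\,.
$$
The delta function drops out on both sides, because $N_{00}c=0$. Finally, $2\ell_{s'}\varphi_{\bar a}/(\ell_{s'}^2+x^2)=h_{s'}-h_{s''}$, which gives (4.4e). ∎

External legs are treated as in [3, 4]. We split $b=b^++b^-$, with $b^\pm(y)=\sqrt{y/2\pi}\,[K_\nu(y)\pm K_{\nu-1}(y)]$. The Bessel recurrences give
$$
\partial_yb^\pm=\mp b^\pm-\frac\xi y\,b^\mp\,. \tag{4.5}
$$

## 5 The Flow Takes Root

### 5.1 Rooted Tubings

We give each massive leg a sign. Each edge of $T$ is either *open*, with a sign at each end, or *closed*, with a parity $a$. The *tubes* are the connected components formed by the vertices and the closed edges.

Each tube $C$ carries two further pieces of data: a *root* vertex $r(C)$, and an *orientation*. The orientation is a choice of signs $o_v$, with $o_uo_v=(-1)^a$ across every closed edge. We call the whole assignment a *rooted tubing* $\tau$.

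**Letters.** The energies of a vertex and of a tube are
$$
E_v=X_v+\sum_{\text{open }e\ni v}s_{e,v}\,Y_e+\sum_{\text{legs at }v}s_i\,k_i\,,\qquad E_C=\sum_{v\in C}o_vE_v\,. \tag{5.1}
$$
The letters are the $E_C$, together with the $Y_e$ and $k_i$.

**Functions.** To each rooted tubing we associate
$$
I(\tau)=\int\prod_v\frac{{\rm d}z_v}{z_v^{\alpha_v}}\,e^{-X_vz_v}\ \prod_C\frac{o_{r(C)}}{z_{r(C)}}\ \prod_ib_i^{s_i}\ \bigotimes_{\text{open}}H_s\ \bigotimes_{\text{closed}}J_a\,. \tag{5.2}
$$
This has one tensor index for each edge, and the matrix $N^e$ acts on the index of $e$. Summing over the fully open tubings with all $o_v=1$ returns the wavefunction:
$$
\psi=\prod_eY_e^{-1}\ \sum_{\tau\ \text{open}}\Big(\bigotimes_e\lambda^e\Big)\cdot I(\tau)\,. \tag{5.3}
$$

### 5.2 Flow Rules

Let $\tau^v$ be $\tau$ with the root of the tube containing $v$ moved to $v$. For a closed edge $e=(u,v)$, let $\tau^e_{\pm\pm}$ be obtained by opening it with signs $(\pm o_u,\pm o_v)$, chosen independently. The two halves keep their orientations and are rooted at $u$ and $v$.

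Each tube $C$ has a *source* $R_C(\tau)$, which is the sum of four kinds of terms. In each of them, $a$ is the parity of the edge in question.

1. **Activation.** Every vertex $v\in C$ contributes
$$
\Big(\alpha_v+\sum_{e\ni v}N^e_{aa}\Big)\,I(\tau^v)\,,
$$
where the sum includes both open and closed edges.

2. **Mixing.** Every open edge ending at $v\in C$ contributes $N^e_{a\bar a}\,I({\rm flip}\,\tau^v)$, where the sign at that end is flipped. A massive leg contributes in the same way, with coefficient $\xi_i$.

3. **Merger.** Every open edge ending at $v\in C$ contributes $-o_v\,s_{e,v}\,I(\tau/e)$. Here $\tau/e$ closes the edge and keeps its parity. The merged tube inherits its root and orientation from the *neighboring* tube.

4. **Splitting.** Every closed edge in $C$ contributes
$$
N^e_{aa}N^e_{a\bar a}\,\big[I(\tau^e_{++})-I(\tau^e_{--})\big]\,.
$$

The source does not depend on the root of $C$ itself.

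We need one more definition. For a closed edge $e=(u,v)$, with $u$ nearer to the root, let $B_e$ be the part of the tube beyond $e$. Let $\tau^{e\pm}$ open the edge with signs $(\mp o_u,\pm o_v)$, keeping the orientations and the old root. Then $B_e$ becomes a tube. We denote its energy and source by $E_e^\pm$ and $R_e^\pm$.

**Main result.** *For every dressed tree and every rooted tubing,*
$$
\boxed{\begin{aligned}
{\rm d}I(\tau)={}&\sum_C{\rm d}\log E_C\ R_C(\tau)+\sum_{e\ \text{closed}}N^e_{aa}\Big[{\rm d}\log E_e^+\ R_e^+-{\rm d}\log E_e^-\ R_e^-\Big]\\
&-\sum_{e\ \text{open}}{\rm d}\log Y_e\sum_{\tilde s}N^e_{a\,a(\tilde s)}\,I(\tau|_{s_e\to\tilde s})-\sum_i\xi_i\,{\rm d}\log k_i\ I(\tau|_{s_i\to-s_i})\,.
\end{aligned}} \tag{5.4}
$$
*A root is moved across a closed edge $e=(u,v)$ by*
$$
I(\tau^u)-I(\tau^v)=N^e_{aa}\,\big[I(\tau^e_{-+})-I(\tau^e_{+-})\big]\,. \tag{5.5}
$$
*Fix a base vertex, and root every tube at its vertex nearest to the base, with $o=1$ there. Then (5.4) and (5.5) give a closed, flat system of the form (1.1). With $n_L$ massive legs, its size is $2^{n_L}\prod_e(3\dim V^e)$.*

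**Derivation:** Let $y_v=o_vz_v$, so that a root at $v$ is a factor $1/y_v$. Let $\check I_C(\tau)$ be the integral (5.2) with the root factor of $C$ omitted. Appendix A justifies the manipulations below.

- *Integration by parts:* Apply $\sum_{v\in C}o_v\partial_{z_v}$ to the integrand of $\check I_C$. The integral of the result vanishes. Since $T$ is a tree, an open edge has at most one end in $C$, and we use (4.4a) on it. On a closed edge in $C$, we use (4.4e) with $s=(o_u,-o_v)$. On a leg, we use (4.5).

 The terms proportional to $X_v$, $Y_e$ and $k_i$ add up to $-E_C\check I_C$. The remaining terms are minus the four contributions to $R_C$:

 - The vertex powers and the terms $N_{aa}/y_v$ give activation.
 - The terms $N_{a\bar a}/y_v$ and $\xi_i/y_v$ give mixing.
 - The term $J_a$ in (4.4a) gives merger. The only root left in the merged tube is the neighbor's.
 - The last term in (4.4e) is proportional to $1/y_uy_v$ and gives splitting.

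 Hence
$$
E_C\,\check I_C(\tau)=-R_C(\tau)\,. \tag{5.6}
$$

- *Kinematic derivative:* By (4.4b), (4.4d) and (4.5), applying ${\rm d}$ to the integrand produces three things. They are a factor $-\sum_vz_v\,{\rm d}E_v$, the second line of (5.4), and the ${\rm d}Y_e$ terms (4.4d) of the closed edges. Within each tube, we telescope along the paths from the root:
$$
\sum_{v\in C}z_v\,{\rm d}E_v=y_{r(C)}\,{\rm d}E_C+\sum_{e=(u,v)\subset C}(y_v-y_u)\,{\rm d}E_{B_e}\,.
$$
The first term cancels the root factor and gives $-{\rm d}E_C\,\check I_C$. In the other terms, (4.4c) reads
$$
(y_v-y_u)\,J_a=N_{aa}\big[H_{(-o_u,o_v)}-H_{(o_u,-o_v)}\big]\,. \tag{5.7}
$$
Together with (4.4d), each closed edge therefore contributes
$$
-N^e_{aa}\sum_\pm\pm\,{\rm d}(E_{B_e}\pm Y_e)\ \check I_{B_e}(\tau^{e\pm})\,.
$$
By (5.1), $E_{B_e}\pm Y_e=E_e^\pm$. Substituting (5.6) for every $\check I$ gives (5.4).

- *Closure:* Dividing (5.7) by $y_uy_v$ gives (5.5). Its right-hand side has one closed edge fewer, so repeated use brings every root to the standard position. Reversing the orientation of a tube only changes the sign of $I(\tau)$. Each edge has three states of each parity, which gives the stated size. Flatness is shown in Appendix B. ∎

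For an undressed line, (3.3) gives $N_{00}=N_{11}=0$ and $N_{01}=N_{10}=\xi$. Then $J_1$ vanishes, $J_0$ is a delta function, and the position of the root is irrelevant. Splitting and the second sum in (5.4) disappear, leaving the three rules of [3]. The derivation above thus also establishes those rules for all trees.

The effect of the loops is carried by the diagonal blocks $N_{aa}$. The block $N_{00}$ allows a collapsed edge to reopen. The block $N_{11}$ allows an edge to collapse onto the image singularity at $\sigma=-1$, which puts relative signs between the $X_v$ in a letter.

## 6 Going Bananas

We now write out the system for two vertices joined by $n$ lines with parameters $\xi_1,\dots,\xi_n$. The external legs are conformally coupled.

### 6.1 The Equations

In the parallel rule, label a basis vector of $V_a$ by the nonempty set $S\subseteq\{1,\dots,n\}$ of lines that have index $a$. Then $N_{00}=N_{11}\equiv U$ and $N_{01}=N_{10}\equiv Z$, where
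$$
(Uf)_S=(|S|-1)\kappa\,f_S+\sum_{l\in S}\xi_l\,f_{S\setminus l}\,,\qquad (Zf)_S=|S|\kappa\,f_{S^c}+\sum_{l\in S}\xi_l\,f_{S^c\cup\, l}\,, \tag{6.1}
$$
and $f_\emptyset\equiv0$. For the one-loop bubble, in the order $\{1,2\},\{1\},\{2\}$, these are
$$
U=\begin{pmatrix}\kappa&\xi_2&\xi_1\\0&0&0\\0&0&0\end{pmatrix},\qquad Z=\begin{pmatrix}0&\xi_1&\xi_2\\ \xi_1&0&\kappa\\ \xi_2&\kappa&0\end{pmatrix}. \tag{6.2}
$$

Let $I_s$ be the four open functions, and let $\mathcal J_a$ be the two closed functions rooted at vertex 1. The product $Y\psi$ is the sum of all components of all $I_s$. After using (5.5), the sources of the two vertices are
$$
\begin{aligned}
R_1(s)&=\alpha_1I_s+UI_{-s}+ZI_{s'}+s_2\,\mathcal J_{a(s)}\,,\\
R_2(s)&=(\alpha_2+U)I_s+ZI_{s''}-s_2\,\mathcal J_{a(s)}\,.
\end{aligned}\tag{6.3}
$$
Write $\alpha_{12}=\alpha_1+\alpha_2$ and $E_a=X_1+(-1)^aX_2$. The source of the closed tube becomes $\alpha_{12}\mathcal J_a-U\sum_{a(s)=a}s_2R_2(s)$. The complete system is then
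$$
\boxed{\begin{aligned}
{\rm d}I_s&=\alpha_{12}\,{\rm d}\log Y\ I_s+{\rm d}\log\frac{X_1+s_1Y}{Y}\ R_1(s)+{\rm d}\log\frac{X_2+s_2Y}{Y}\ R_2(s)\,,\\
{\rm d}\mathcal J_a&=\alpha_{12}\,{\rm d}\log E_a\ \mathcal J_a+U\sum_{a(s)=a}s_2\,{\rm d}\log\frac{X_2+s_2Y}{E_a}\ R_2(s)\,.
\end{aligned}} \tag{6.4}
$$
With the blocks $N_{ab}$ restored, the same equations hold for any network.

The rows of $U$ with $|S|=1$ vanish. By (4.3), these $n$ components of $\mathcal J_1$ are zero, while those of $\mathcal J_0$ are constant multiples of one contact integral. The number of independent functions is therefore at most
$$
4(2^n-1)+2(2^n-1-n)+1=6\cdot2^n-2n-5\,. \tag{6.5}
$$
This gives $5$, $15$ and $37$ for the single exchange, the bubble and the sunset. For equal masses, the components depend only on $|S|$, and the bound drops to $6n-1$. The count in [8] refers to a larger family, with arbitrary powers of the loop energies, and is not directly comparable.

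### 6.2 Limits

**Tree level.** For $n=1$, we have $U=0$, $Z=\xi$ and $\mathcal J_1=0$. Equation (6.4) then coincides with the five-function system for the single exchange in [3], including the sign of the contact source.

**Collapsed limit.** The residue of (6.4) at $Y=0$ acts only on the $I_s$, through the blocks $-N_{a(s)a(\tilde s)}$. Its nonzero eigenvalues are those of $-2N$. By (3.4), $N+\kappa$ has the same nonzero eigenvalues as $A_0+A_1$, namely $n\kappa+\sum_l\pm\xi_l$. Including the prefactor $1/Y$, the allowed powers of $Y$ in $\psi$ contain
$$
n(d-1)-d-2\sum_l\pm\xi_l\;=\;\sum_l(d\mp2\nu_l)-d\pmod 2\,. \tag{6.6}
$$
These are the known exponents of the nonlocal signal from the exchange of $n$ particles [17].

**Canonical form.** Suppose that every edge of $T$ is a banana, so that each $N^e$ is linear in $\kappa$ and the $\xi$'s. Scale $\kappa$, the $\xi$'s and the $\alpha_v$ by a common factor $\epsilon$, and divide $I(\tau)$ by one power of $\epsilon$ for each closed edge. Every term in (5.4) is then proportional to $\epsilon$, while (5.5) is independent of it. The system takes the form ${\rm d}I=\epsilon\,\Omega I$.

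## 7 Conclusions

We have shown that the massive kinematic flow survives the integration over loop momenta for all trees dressed by series–parallel networks. A network acts like a single line whose mass parameter has become a matrix. The off-diagonal blocks of this matrix generate the mixing of [3]. The diagonal blocks require tubes to carry roots, and allow them to split. Adding loops enlarges the matrices, but the rules and the alphabet stay fixed.

Several questions remain. Our counts are upper bounds, and the series rule in particular is not economical. We have derived the equations, but have not evaluated the boundary data that select the physical solution. Finally, the two-loop kite and loops with three or more external vertices lie outside our class. It would be interesting to know whether the kite obeys a position-space equation with the same three singular points, since this is the structural input behind Section 4.

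## A Asymptotics and Convergence

**Fractional integrals.** Let $f$ solve (3.1), with type $\beta\in(0,1)$ and decay rate $\rho>\max(0,\mu)$. Assume $0\le\beta+\mu<1$, which covers all cases used above.

The endpoints $0$ and $\infty$ are regular singular points. The Frobenius expansions therefore show that the asymptotic bounds on $f$ survive repeated application of $\sigma\partial_\sigma$. The Mellin transform $\tilde f(\omega)=\int_0^\infty{\rm d}\sigma\,\sigma^{\omega-1}f$ is then meromorphic for $-\beta-\delta<{\rm Re}\,\omega<\rho$. It decreases rapidly in the imaginary direction, and has at most simple poles, at $0$ and $-\beta$.

The beta integral gives
$$
\widetilde{W_\mu f}(\omega)=\frac{\Gamma(\omega)}{\Gamma(\omega+\mu)}\,\tilde f(\omega+\mu)\,.
$$
The pole at $\omega=-\mu$ cancels. For small $\delta$, the only poles left in the shifted strip are at $0$ and $-\beta-\mu$, and they merge into a double pole when $\beta+\mu=0$. Moving the inversion contour to the left shows that $W_\mu f$ has type $\beta+\mu$. Moving it to the right gives any decay rate below $\rho-\mu$. The formula also shows that $W_\mu W_{\mu'}=W_{\mu+\mu'}$.

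**Time integrals.** We regard (5.2) as an integral over all $z_v$ and $x_e$. For each edge, let $\varrho^2=x^2+(z-w)^2$. Recall that $\varphi=O(\log\sigma)$ and $N_{00}\varphi_0=O(\sigma^\delta)$ at small $\sigma$, while $\varphi=O(1/\sigma)$ at large $\sigma$. For small enough $\delta$, every edge factor in Sections 4 and 5, apart from the explicit delta function, is therefore bounded by a constant times
$$
\varrho^{2\delta-2}\,(1+\varrho)^{-2\delta}\,\big(z+w+z^{-1}+w^{-1}\big)^p
$$
for some $p$. The integral of this bound over $x$ is at most $O(|z-w|^{2\delta-1})$, up to powers of $z$ and $w$.

On a tree, the differences $z_u-z_v$ are independent variables, so the product of these bounds is locally integrable. The factors $z_v^{-\alpha_v}e^{-X_vz_v}$ control $z_v\to0$ and $z_v\to\infty$ when the $\alpha_v$ are sufficiently negative. Dominated convergence then permits differentiation under the integral and removes all boundary terms.

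It remains to justify the Leibniz rule for products of distributions. Use the coordinates $\log(z_u/z_v)$ and $x_e/\sqrt{z_uz_v}$ for each edge, together with one overall scale. Each of $h_s$ and $j_a$ is a power of $z_uz_v$ times a measure in the two coordinates of its own edge. The integrand is thus a smooth function times a tensor product of measures, for which the Leibniz rule holds.

## B Flatness

The curvature of $\Omega$ is polynomial in the entries of the $N^e$ and in the $\alpha_v$. It is therefore enough to treat generic values of these parameters, for which the $N_{aa}$ are invertible and there is no delta function.

We read Sections 4 and 5 algebraically. The components of $\varphi$ are formal generators obeying (4.1), and integration means taking the quotient by total derivatives. Kinematic derivatives commute on this quotient, so the curvature annihilates the vector $I$. It suffices to show that the components of $I$ are linearly independent over rational functions of the kinematics.

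We use an elementary fact in one variable. Suppose that
$$
\partial_y\Psi=\Big(-\mathsf E+\sum_j\frac{\mathsf R_j}{y-y_j}\Big)\Psi\,, \tag{B.1}
$$
where $\mathsf E$ is invertible and no $\mathsf R_j$ has a positive integer eigenvalue. Consider rational multiples of $\Psi$ with poles only at the $y_j$. Modulo derivatives, the components of $\Psi/(y-y_j)$ form a basis for them.

To see this, differentiate $p(y)\cdot\Psi$. A pole of $p$ of order $k\ge1$ produces a pole of order $k+1$, with leading coefficient multiplied by the invertible matrix $\mathsf R_j-k$. A polynomial part keeps its degree, with leading coefficient multiplied by $-\mathsf E$. Higher poles and polynomials can therefore always be removed, and no nonzero combination of simple poles is a derivative.

First apply this to $y=x$ and $\Psi=e^{iYx}\varphi$. It shows that the components of the $H_s$ are independent. Equations (4.4a) and (4.4b), with $J_a=N_{aa}(H_s-H_{-s})/\ell_s$, thus define a flat system for the $H_s$ alone. The derivation in Section 5 takes place in the tensor product of these systems with the leg and vertex factors.

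Now integrate the times from the leaves toward the base. Let $y$ be the time of a leaf and $z$ that of its parent. The poles in $y$ lie at $y_j=jz$, with $j=0,\pm1$. The equation in $z$ has the form
$$
\partial_z\Psi=\Big(-\mathsf E'-\sum_j\frac{j\,\mathsf R_j}{y-jz}+\mathsf B\Big)\Psi\,,
$$
where $\mathsf B$ is independent of $y$ and has simple poles in $z$. The classes $\Psi_j$ of $\Psi/(y-jz)$ then obey
$$
\partial_z\Psi_j=(-\mathsf E'-j\mathsf E+\mathsf B)\,\Psi_j+\frac1z\sum_{i\ne j}\mathsf R_i\,(\Psi_j-\Psi_i)\,.
$$
This is again of the form (B.1). Its leading matrix is diagonal, with nonzero linear forms in the energies as entries. The residue at $z=0$ is shifted by a generic vertex parameter. The other residues have eigenvalues zero or those of $2N_{aa}$. The hypotheses therefore persist at every step.

The final basis has a factor $1/z_v$ or $1/(z_v\pm z_u)$ for each vertex $v$ with parent $u$, and a factor $1/z$ for the base. With the standard roots, an open edge supplies $H_s/z_v$, and a closed edge supplies $N_{aa}(H_s-H_{-s})/\ell_s$. These are linearly independent combinations of the basis elements, so the curvature vanishes. ∎
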